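\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On Newton's theorem for a single body:\\ the cosmological term and galaxy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The force law $Ar^{-2}+Br$, whose second term represents the cosmological constant in $\Lambda$-gravity, is usually derived by requiring that spheres of all radii attract as point masses. We require this of one body only, of unknown shape, under an unknown continuous central force, and only in a spherical layer of finite thickness. It is proved that: (a) a homogeneous solid without cavities, a homogeneous closed shell or a finite group of point masses can act as a single point mass only if it is a ball or a sphere, or if the force is purely linear; (b) there is an explicit body which acts as a point mass if and only if the force is $Ar^{-2}+Br$; (c) for an arbitrary body the force either has this form or oscillates about it on the scale of the body. Statement (a) extends the theorems of Aharonov, Schiffer and Zalcman and of Shahgholian from the Newtonian force to every non-linear central force. By (c), no force giving flat rotation curves obeys Newton's theorem for even one body, and we give a quantitative version with a sharp constant. The results strengthen the uniqueness of the cosmological term, but do not support its identification with the dark matter of galaxy groups.
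\end{abstract}

\section{Introduction}

The problems of dark matter and dark energy raise the question of which principles fix the law of gravity at large distances. Gurzadyan \cite{G19} proposed to take as such a principle Newton's theorem on the equivalence of a sphere and a point mass. The principle allows a linear force besides the inverse square \cite{G85}, a fact which goes back to Laplace \cite{Lap}. In \cite{G19,GS} the linear force is identified with the cosmological term and is applied to galaxy groups and clusters.

The converse of Newton's theorem has been developed in two directions. In the first, the body is known to be a sphere and the force is sought. This has been done with a rescaled point mass \cite{ST,BK}, in all dimensions and on spaces of constant curvature \cite{TMP}, and with a rescaled distance \cite{MRP}; see also \cite{Car}. These classifications use a continuous family of radii, and the extension to other shapes is listed in \cite{MRP} as a direction for further work. The related mean value theorem of Delsarte \cite{Del} uses two radii.

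In the second direction the force is known and the shape is sought. For the Newtonian force, a homogeneous solid acting as a point mass is a ball \cite{ASZ} (see also \cite{Bar97,Ramm,CL}), and a homogeneous smooth shell is a sphere \cite{Sh}. Kuznetsov \cite{Kuz} obtained versions for solids with the Yukawa kernels and, under a size restriction, with the Helmholtz kernels.

Below we take both the force and the shape as unknown, and use one body and a finite range of distances. Apart from continuity, nothing is assumed about the force: it need not be monotone, decay, or solve any field equation. To our knowledge this joint problem has not been solved before. We show that the linear term is the only central force under which a non-spherical uniform body can act as a point mass. We then determine what a single body tells about the force, and draw the consequences for dark matter.

\section{Newton's theorem and a single body}

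Let $f(r)$ be the attraction exerted by a unit point mass at distance $r$, where $f$ is real and continuous on $(0,\infty)$. The law on which \cite{G19} is based is
\begin{equation}\label{law}
f(r)=Ar^{-2}+Br,
\end{equation}
the general solution of
\begin{equation}\label{ode}
\mathcal Lf\equiv\frac{r^2}{2}f''+rf'-f=0 .
\end{equation}
We write $B$ for the second constant and keep $\Lambda$ for the cosmological constant.

A \emph{body} is a finite positive measure $\mu$ with compact support in $\R^3$. We put
\[
M=\int d\mu,\qquad I=\int|y|^2d\mu(y),\qquad a=\max\{|y|:y\in\supp\mu\},
\]
and always assume $a>0$. The body acts as a point mass $m$ at the origin if
\begin{equation}\label{N}
\int f(|x-y|)\frac{x-y}{|x-y|}\,d\mu(y)=m\,f(|x|)\frac{x}{|x|}
\qquad\text{for }R_1<|x|<R_2 .
\end{equation}
The origin is not assumed to be the center of mass, or to lie in the body. Whenever Eq.~\eqref{N} is imposed, it is understood that
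\[
a\le R_1<R_2\le\infty,\qquad R_2-R_1>2a .
\]
Eq.~\eqref{N} involves $f$ only on the interval
\[
J=(R_1-a,\,R_2+a),
\]
so no conclusion is possible outside $J$. For $R_1=a$, $R_2=\infty$ one has $J=(0,\infty)$.

We call a body \emph{uniform} if it is of one of the following types.
\begin{itemize}
\item A \emph{solid}: the volume measure on a bounded open set $\Omega$ which is the interior of its closure and has connected exterior $\R^3\setminus\overline\Omega$. The set may be disconnected, and no smoothness is required.
\item A \emph{shell}: the area measure on a connected closed embedded surface $\Sigma$ of class $C^{2,\alpha}$, $0<\alpha<1$. Here $\Omega$ denotes the enclosed region.
\item A \emph{group}: a finite set of point masses, not necessarily equal.
\end{itemize}
Taking the density of a solid or a shell equal to one only fixes the unit of mass.

\begin{theorem}\label{T1}
Let a uniform body satisfy Eq.~\eqref{N} with some $m\ge M$. Then either the body is a ball or a sphere centered at the origin, or $f(r)=Br$ on $J$ for a constant $B$.
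\end{theorem}

Newton's case is $m=M$; the range $m>M$ includes the Yukawa force. The exception is necessary, since under a linear force every body acts as its mass placed at its center of mass.

\begin{theorem}\label{T2}
In a homogeneous ball $|y|<a$, move all the matter of the smaller ball $|y-p|<a/2$, where $0<|p|<a/2$, to the point $p$. The resulting body satisfies Eq.~\eqref{N} with $m=M$ if and only if $f$ has the form \eqref{law} on $J$.
\end{theorem}

The idea of testing the law of gravity with an asymmetric body whose Newtonian field is that of a point mass is due to Barrett \cite{Bar89}. Theorem~\ref{T2} shows that one such body detects every deviation from Eq.~\eqref{law}.

\begin{theorem}\label{T3}
Let an arbitrary body satisfy Eq.~\eqref{N} with $m=M$. Then there are constants $A,B$ such that $f(r)-Ar^{-2}-Br$ either vanishes on $J$, or takes both signs on every closed subinterval of $J$ of length $4a$.
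\end{theorem}

The proofs start from a reduction to one dimension. Put
\[
\varphi'=f,\qquad g(r)=r\varphi(r),\qquad \nu=\mu-m\delta_0 .
\]
Eq.~\eqref{N} says that $V(x)=\int\varphi(|x-y|)\,d\nu(y)$ equals a constant $C$ in the layer. If $0<d=|y-z|<r$, the mean of $\varphi(|x-y|)$ over the sphere $|x-z|=r$ is $(2rd)^{-1}\int_{r-d}^{r+d}g(s)\,ds$. Let $U_d$ be the uniform probability measure on $[-d,d]$, with $U_0=\delta_0$. Then for $r>a+|z|$
\begin{equation}\label{mean}
\mathop{\rm mean}_{|x-z|=r}V(x)=\frac{(\tau_z*g)(r)}{r},
\qquad \tau_z=\int U_{|y-z|}\,d\nu(y).
\end{equation}
The even measure $\tau_z$ is supported in $[-a-|z|,\,a+|z|]$. Its Fourier transform is
\begin{equation}\label{ft}
\hat\tau_z(k)=\int j_0(k|y-z|)\,d\nu(y),\qquad j_0(t)=\frac{\sin t}{t},
\end{equation}
which is entire in $k$ and real analytic in $z\in\R^3$.

Write $\tau=\tau_0$. For $0<|s|<a$ this measure has the positive density $\frac12\int_{|y|>|s|}|y|^{-1}d\mu(y)$, so its support is exactly $[-a,a]$. For $m\ge M$, Eq.~\eqref{ft} gives
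\begin{align}
&\hat\tau(k)=M-m-\tfrac16Ik^2+O(k^4) &&\text{as }k\to0,\label{small}\\
&\hat\tau(k)<0 &&\text{for real }k\ne0,\label{real}\\
&\hat\tau(k)\to\mu(\{0\})-m<0 &&\text{as }k\to\pm\infty.\label{large}
\end{align}
Finally, define
\[
Z=\{k\in\mathbb C\setminus\{0\}:\ \hat\tau_z(k)=0\text{ for all }z\in\R^3\}.
\]
This set depends on the body and on $m$, but not on the force. We shall show that an empty $Z$ fixes the force, while a non-empty $Z$ fixes the shape.

\section{The Eq.~(1) from a finite range of distances}

We use two classical results.
\begin{itemize}
\item[(T)] \emph{Titchmarsh's theorem} \cite[Theorem 4.3.3]{Hor}. For non-zero compactly supported distributions $S,T$ on the line, $S*T\neq0$ and $\min\supp(S*T)=\min\supp S+\min\supp T$. The same holds for the maxima.
\item[(PW)] If the quotient of two entire functions of exponential type is entire, then it is of exponential type \cite[Chapter I]{Lev}. An entire function of exponential type with at most polynomial growth on the real axis is the Fourier transform of a compactly supported distribution (the Paley--Wiener--Schwartz theorem, see \cite[Section 7.3]{Hor}).
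\end{itemize}
The quotient in the next proof is a local form of the Carleman transform of a mean periodic function \cite{Kah}. Common zeros of Fourier transforms play a similar role in the Pompeiu problem \cite{BST} and in the local two-circle theorem \cite{BG}.

\begin{lemma}\label{L1}
Let an arbitrary body satisfy Eq.~\eqref{N} with $m\ge M$, and let $Z$ be empty. Then $f$ has the form \eqref{law} on $J$.
\end{lemma}

\begin{proof}
Take $R_1<\rho_1<\rho_2<R_2$ with $\rho_2-\rho_1>2a$, and then $\varepsilon>0$ so small that
\[
\rho_1-\varepsilon>R_1,\qquad \rho_2+\varepsilon<R_2,\qquad \rho_2-\rho_1>2(a+\varepsilon).
\]
For $|z|\le\varepsilon$ and $\rho_1<r<\rho_2$ the sphere $|x-z|=r$ lies in the layer, so $(\tau_z*g)(r)=Cr$ by Eq.~\eqref{mean}.

Multiply $g$ by a smooth function which has compact support in $(0,\infty)$ and equals one near $[\rho_1-a-\varepsilon,\rho_2+a+\varepsilon]$. Let $v$ be the second derivative of the product, a compactly supported distribution on $\R$. Then $\tau_z*v=0$ on $(\rho_1,\rho_2)$, and hence
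\[
\tau_z*v=P_z+Q_z,\qquad \supp P_z\subset(-\infty,\rho_1],\quad \supp Q_z\subset[\rho_2,\infty),
\]
with both supports compact. Computing $\tau*\tau_z*v$ in the two possible orders gives
\[
\tau*Q_z-\tau_z*Q_0=\tau_z*P_0-\tau*P_z .
\]
The left side is supported in $[\rho_2-a-\varepsilon,\infty)$ and the right side in $(-\infty,\rho_1+a+\varepsilon]$. These sets are disjoint, so both sides vanish. Therefore
\begin{equation}\label{cross}
\hat\tau\,\hat Q_z=\hat\tau_z\,\hat Q_0\qquad(|z|\le\varepsilon).
\end{equation}

Consider the meromorphic function $H(k)=-k^2\hat Q_0(k)/\hat\tau(k)$. Let $k_0\neq0$. Since $k_0\notin Z$ and $\hat\tau_z(k_0)$ is analytic in $z$, there is a $z$ with $|z|\le\varepsilon$ and $\hat\tau_z(k_0)\ne0$. By Eq.~\eqref{cross}, $H=-k^2\hat Q_z/\hat\tau_z$ is regular at $k_0$. It is regular at $0$ as well, because by Eq.~\eqref{small} $\hat\tau$ has at most a double zero there. Thus $H$ is entire, and by Eq.~\eqref{large} it has at most polynomial growth on the real axis.

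By (PW), $H=\hat h$ for a compactly supported distribution $h$, and
\[
\tau*h=Q_0'',\qquad \tau*(v''-h)=P_0'' .
\]
Since $\supp\tau=[-a,a]$, (T) gives
\[
\supp h\subset[\rho_2+a,\infty),\qquad \supp(v''-h)\subset(-\infty,\rho_1-a].
\]
Hence $g''''=v''=0$ on $(\rho_1-a,\rho_2+a)$. Letting $\rho_i\to R_i$, we find $g=c_0+c_1r+c_2r^2+c_3r^3$ on $J$.

For such $g$ the equation $\tau*g=Cr$ reads $(M-m)g+\frac16Ig''=Cr$. If $m>M$ it gives $c_3=c_2=c_0=0$, and if $m=M$ it gives $c_2=0$. In both cases $f=(g/r)'$ has the form \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The displacement of matter changes neither the center of mass nor, by Newton's theorem, the Newtonian field in $|x|>a$. So both terms of Eq.~\eqref{law} satisfy Eq.~\eqref{N}. For the converse it suffices to show that $Z$ is empty.

The mean of a solution of $(\Delta+k^2)\psi=0$ over a ball of radius $s$ is its central value times $\beta(ks)$, where
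\[
\beta(\zeta)=3(\sin\zeta-\zeta\cos\zeta)/\zeta^3 .
\]
Therefore
\[
\hat\tau_z(k)=M\,[\beta(ka)-1]\,j_0(k|z|)+\tfrac18M\,[1-\beta(ka/2)]\,j_0(k|z-p|).
\]
For $k\ne0$ the two functions of $z$ are linearly independent, since a smooth function which is radial about two different points is constant. So $k\in Z$ requires $\beta(\zeta)=\beta(2\zeta)=1$, where $\zeta=ka/2\ne0$.

Put $\chi=\cos\zeta$ and $t=\zeta^2/3\neq0$. The first equation is $\sin\zeta=\zeta(\chi+t)$. Squaring it, and also substituting it in the second equation, we obtain
\[
1-\chi^2=3t(\chi+t)^2,\qquad 1-\chi^2=t(4-\chi).
\]
Hence $\chi\ne4$, $t=(1-\chi^2)/(4-\chi)$ and $3(\chi+t)^2=4-\chi$, which gives the quartic equation
\[
3(1+4\chi-2\chi^2)^2=(4-\chi)^3 .
\]
Thus $\chi$ is an algebraic number, and so are $t$ and $\zeta$. But by the Hermite--Lindemann theorem the cosine of a non-zero algebraic number is transcendental. Hence $Z$ is empty.
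\end{proof}

\section{The Eq.~(3) and the shape of the body}

For $k\in\mathbb C$ introduce the auxiliary potential
\begin{equation}\label{uk}
u_k(x)=-\frac1{4\pi}\int\frac{e^{ik|x-y|}}{|x-y|}\,d\nu(y),\qquad (\Delta+k^2)u_k=\nu .
\end{equation}
For $k=0$ the next lemma is the known Newtonian result \cite{ASZ,Sh}. Infinitesimal rotations were applied to the Newtonian solid by Ramm \cite{Ramm} and are a familiar tool in the Pompeiu problem. The comparison with balls in the last step is the standard argument for the Newtonian shell, cf.~\cite{Sh}. An unknown force makes it necessary to cover all non-real $k^2$ as well.

\begin{lemma}\label{L2}
Let the body be uniform, $m>0$ and $k^2\notin(0,\infty)$. If $u_k=0$ for $|x|>a$, then the body is a ball or a sphere centered at the origin.
\end{lemma}

\begin{proof}
Write $u=u_k$, and let $E$ be the unbounded component of $\R^3\setminus\supp\mu$. By analytic continuation, $u=0$ on $E\setminus\{0\}$. For a group this is impossible, because $u$ is unbounded near each point mass other than the origin.

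For a solid or a shell,
\[
u=u^\mu+\frac{m\,e^{ik|x|}}{4\pi|x|},
\]
where the contribution $u^\mu$ of the body is continuous on $\R^3$. Thus $|u|\to\infty$ at the origin, and so the origin is not in $\overline E=\R^3\setminus\Omega$. That is, $0\in\Omega$.

For a fixed vector $e\in\R^3$ put
\[
w=(e\times x)\cdot\nabla u^\mu .
\]
Rotations annihilate the point mass term, so $w=(e\times x)\cdot\nabla u$ away from the origin. They also commute with $\Delta$, and $(\Delta+k^2)u^\mu$ is constant in $\Omega$. Hence
\begin{equation}\label{w}
(\Delta+k^2)w=0\quad\text{in all of }\Omega .
\end{equation}

\emph{Solids.} Here $\Delta u^\mu$ is locally bounded, so $u^\mu\in W^{2,q}_{\rm loc}(\R^3)$ for all finite $q>1$ \cite[Chapter 9]{GT}. Thus $w$ is continuous and belongs to $H^1_{\rm loc}(\R^3)$. It vanishes on $E$, and therefore on $\partial\Omega$. For any bounded open set, a function in $H^1(\Omega)\cap C(\overline\Omega)$ which vanishes on the boundary lies in $H^1_0(\Omega)$. So we may test Eq.~\eqref{w} against $\bar w$:
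\[
\int_\Omega|\nabla w|^2=k^2\int_\Omega|w|^2 .
\]
Since $k^2\notin(0,\infty)$ and $w\in H_0^1(\Omega)$, this gives $w=0$. As $e$ is arbitrary, $u^\mu$ is invariant under rotations, and so is $\mu=(\Delta+k^2)u^\mu$. The connected set $E$ is then $\{|x|>a\}$, and $\Omega$ is the ball $|x|<a$.

\emph{Shells.} By continuity $u=0$ on $\Sigma$. By Schauder boundary regularity \cite[Chapter 6]{GT}, $u$ is of class $C^2$ in $\overline\Omega\setminus\{0\}$. The normal derivative of the single layer jumps by one across $\Sigma$, and $u=0$ outside. Hence the interior limits satisfy
\begin{equation}\label{bc}
u=0,\qquad \nabla u=-n\qquad\text{on }\Sigma,
\end{equation}
where $n$ is the outer normal.

Suppose first that $k^2$ is not real. Although $u$ is complex, its Hessian is real on $\Sigma$. Indeed, differentiating $\nabla u=-n$ along $\Sigma$ shows that all components with a tangential index are real. The remaining normal component is real because $\Delta u=-k^2u=0$ on $\Sigma$. Consequently $w$ and $\partial_nw$ are both real on $\Sigma$. Taking the imaginary part of Green's identity
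\[
\int_\Omega|\nabla w|^2-k^2\int_\Omega|w|^2=\int_\Sigma\bar w\,\partial_nw\,dS
\]
gives $w=0$ in $\Omega$. By Eq.~\eqref{bc}, $(e\times x)\cdot n=0$ on $\Sigma$ for every $e$, so $n$ is parallel to $x$. Thus $|x|$ is constant on the connected closed surface $\Sigma$, which is therefore a sphere.

Suppose next that $k^2=-\kappa^2$ with $\kappa\ge0$. Then $u$ is real, solves $(-\Delta+\kappa^2)u=m\delta_0$ in $\Omega$ and vanishes on $\Sigma$. The solution of the same problem in the ball $|x|<s$, and its inward slope at the boundary, are
\[
G_s(x)=\frac{m\sinh\kappa(s-|x|)}{4\pi|x|\sinh\kappa s},\qquad
\gamma(s)=\frac{m\kappa}{4\pi s\sinh\kappa s},
\]
with the limiting expressions for $\kappa=0$. Let $a_0=\min_\Sigma|x|\le a$. The maximum principle gives $0\le u\le G_a$ in $\Omega$, and then $G_{a_0}\le u$ for $|x|<a_0$. Compare the slopes at the points of $\Sigma$ nearest to and farthest from the origin. By Eq.~\eqref{bc} we get $\gamma(a_0)\le1\le\gamma(a)$. Since $\gamma$ is strictly decreasing, $a_0=a$.
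\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that there is a $k\in Z$. By Eq.~\eqref{real} it is not real, so $k^2\notin(0,\infty)$. We use the addition theorems for spherical Bessel functions, valid for complex $k\neq0$ \cite[Section 10.60]{DLMF}:
\begin{align*}
j_0(k|z-y|)&=4\pi\sum_{l,j}j_l(k|z|)\,j_l(k|y|)\,Y_{lj}(z/|z|)\,\overline{Y_{lj}(y/|y|)},\\
\frac{e^{ik|x-y|}}{4\pi|x-y|}&=ik\sum_{l,j}h^{(1)}_l(k|x|)\,j_l(k|y|)\,Y_{lj}(x/|x|)\,\overline{Y_{lj}(y/|y|)} .
\end{align*}
Both series converge uniformly in $|y|\le a$, the second one for $|x|>a$. Since $\hat\tau_z(k)=0$ for all $z$, the first series shows that all the moments
\[
\int j_l(k|y|)\,\overline{Y_{lj}(y/|y|)}\,d\nu(y)
\]
vanish. The second series then gives $u_k=0$ for $|x|>a$, and Lemma~\ref{L2} applies.

Suppose now that $Z$ is empty. By Lemma~\ref{L1}, $f=Ar^{-2}+Br$ on $J$, and Eq.~\eqref{N} becomes
\[
4\pi A\,\nabla u_0(x)+B\Big[(M-m)x-\int y\,d\mu(y)\Big]=0 .
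\]
By analyticity this holds for all $|x|>a$. The first term tends to zero at infinity and the second is affine, so each vanishes separately. If $A\ne0$, then $u_0=0$ for $|x|>a$, and Lemma~\ref{L2} applies with $k=0$. If $A=0$, the force is linear on $J$.
\end{proof}

The condition $m\ge M$ cannot be dropped. Take $\varphi=\cos(kr)/r$ with $k>0$, and a solid made of two balls with disjoint closures. Let the first be centered at the origin and have radius $s<\pi/k$, and let the radius $s'$ of the second satisfy $\beta(ks')=0$. The second ball exerts no exterior force, so this solid acts as the point mass $m=\frac43\pi s^3\beta(ks)$, with $0<m<M$. Uniformity cannot be dropped either, as the body of Theorem~\ref{T2} shows.

\section{The Eq.~(2), the cosmological term and the dark matter}

In this section the body is arbitrary and $m=M$. We first derive an exact form of Eq.~\eqref{ode} for a body of finite size, without assuming Eq.~\eqref{N}. It is a radial version of the classical Green representation of the difference between a spherical mean and the central value.

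The second derivative of $(d-|s|)_+^2/(4d)$ with respect to $s$ is $U_d-\delta_0$, and the integral of this function is $d^2/6$. Hence
\begin{equation}\label{K}
\tau=\frac I6K'',\qquad K(s)=\frac{3}{2I}\int_{y\neq0}\frac{(|y|-|s|)_+^2}{|y|}\,d\mu(y),
\end{equation}
where $K$ is an even continuous probability density, positive exactly on $(-a,a)$. For $r>a$ define the force smoothed over the size of the body,
\[
\bar f=\bar\varphi\,',\qquad \bar\varphi(r)=\frac{(K*g)(r)}{r}.
\]
The smoothing leaves every force of the form \eqref{law} unchanged, since it fixes $1$ and $r$ and adds to $r^3$ only a multiple of $r$. Also $\bar f\in C^2$, because $\tau*g\in C^1$.

Let $D(r)$ be the radial component of the left side minus the right side of Eq.~\eqref{N}, averaged over $|x|=r$. It measures the violation of Newton's theorem. By Eqs.~\eqref{mean} and \eqref{K},
\[
D=\Big(\frac{\tau*g}{r}\Big)'=\frac I6\Big(\frac{(r\bar\varphi)''}{r}\Big)'=\frac I6\Big(\bar f'+\frac{2\bar f}{r}\Big)' ,
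\]
that is,
\begin{equation}\label{exact}
\frac{r^2}{2}\bar f''+r\bar f'-\bar f=\frac{3r^2}{I}\,D(r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here $D=0$, so $\bar f=Ar^{-2}+Br$ on $(R_1,R_2)$. Let $\varphi_1$ be a primitive of $f_1=f-Ar^{-2}-Br$, and put $g_1=r\varphi_1$. With a suitable choice of the additive constant in $\varphi_1$,
\[
K*g_1=0\quad\text{on }(R_1,R_2).
\]
Since $K>0$ on $(-a,a)$, on each window $(r_0-a,r_0+a)$ with $R_1<r_0<R_2$ the function $g_1$ either takes both signs or vanishes identically.

Suppose that it vanishes on one window. Take $\rho\in(r_0,R_2)$, and let $g_+$ equal $g_1$ on $[r_0+a,\rho+a]$ and zero elsewhere. Then $K*g_+$ vanishes for $r\le r_0$, and equals $K*g_1=0$ for $r_0<r<\rho$. By (T), $\supp g_+\subset[\rho+a,\infty)$. Letting $\rho\to R_2$, we see that $g_1$ vanishes up to $R_2+a$. The same argument applies to the left of the window, so $f_1=0$ on $J$.

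Otherwise $\varphi_1$ takes both signs on every window. A closed subinterval of $J$ of length $4a$ contains two disjoint windows, so $\varphi_1$ is not monotone on it. Hence $f_1$ takes both signs there.
\end{proof}

The oscillating alternative occurs for every spherically symmetric body. Indeed, $\hat\tau$ is an entire function of $k^2$ of order at most $1/2$ and is not a polynomial. By Hadamard's theorem it has infinitely many zeros. The non-zero ones are not real, by Eq.~\eqref{real}, and are not purely imaginary, because $\sinh t>t$ for $t>0$. Take such a zero with $\operatorname{Im}k>0$. By Eq.~\eqref{mean}, the potential
\[
\varphi(r)=-\frac{1+\epsilon\operatorname{Re}e^{ikr}}{r}
\]
satisfies Eq.~\eqref{N} for all $|x|>a$, and for small $\epsilon$ its force is attractive everywhere. Thus no spherically symmetric body could serve in Theorem~\ref{T2}, and non-real $k^2$ cannot be avoided in Theorem~\ref{T1}.

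Theorem~\ref{T3} restricts the modifications of gravity which could replace dark matter. Suppose that at large distances $f$ is the sum of a force of the form \eqref{law} and a term lying between $b_1/r$ and $b_2/r$, with $0<b_1\le b_2$. This is the kind of term that gives a flat rotation curve. For all $A$ and $B$, the function $f-Ar^{-2}-Br$ is then non-zero and of one sign at large $r$. Hence \emph{no body of any shape or density acts at all large distances as its own mass placed at a point.}

This conclusion has a quantitative form on a finite range. Recall that $rf(r)$ is the squared circular velocity around a unit mass.

\begin{theorem}\label{T4}
For every body, every continuous $f$ and all $a<r_1<r_2<\infty$ there are constants $A,B$ such that
\begin{equation}\label{stab}
\max_{r_1\le r\le r_2}\Big|r\bar f(r)-\frac Ar-Br^2\Big|\le\frac3I\max_{r_1\le r\le r_2}r^3|D(r)| .
\end{equation}
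The number $3$ cannot be replaced by a smaller constant independent of $r_1,r_2$.
\end{theorem}

\begin{proof}
Choose $A,B$ so that $F=\bar f-Ar^{-2}-Br$ vanishes at $r_1$ and $r_2$, and let $\eta$ be the right side of Eq.~\eqref{stab}. By Eq.~\eqref{exact}, $|\mathcal LF|\le\eta/r$, while $\mathcal L(\eta/r)=-\eta/r$. So the functions $F_\pm=\eta/r\pm F$ satisfy $\mathcal LF_\pm\le0$ and are non-negative at the endpoints. At a negative interior minimum one would have $\mathcal LF_\pm>0$. Hence $F_\pm\ge0$, which is Eq.~\eqref{stab}.

For sharpness take $f=1/r$. Expanding $K*(r\ln r)$ gives
\[
r\bar f=1+O(a^2/r^2),\qquad 3r^3D/I=-1+O(a^2/r^2).
\]
Let $r_1/a\to\infty$ and $r_2/r_1\to\infty$, so that the right side of Eq.~\eqref{stab} tends to $1$. If the left side stays bounded, its values at the endpoints give $A=O(r_1)$ and $B=O(r_2^{-2})$. Then $A/r+Br^2\to0$ at $r=\sqrt{r_1r_2}$, so the left side has lower limit at least $1$.
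\end{proof}

\section{Galaxy groups and Eq.~(1)}

Let a galaxy group be modelled by two or more point masses $m_i$, or by two or more separated homogeneous balls. By Theorem~\ref{T1}, the linear force is the only central force under which the group acts exactly as its total mass placed at a point. So the form of the cosmological term is singled out by any one such group, with no use of spherical symmetry.

Consider now the internal motions. Suppose that the force obeys Newton's theorem for one body and does not oscillate as described in Theorem~\ref{T3}. It then has the form \eqref{law} on $J$, with $A=G$, and we assume that the separations $r_{ij}$ of the galaxies stay in $J$. In the center of mass frame the linear term gives galaxy $i$ the acceleration $-BMx_i$, where $M$ is now the mass of the group. This agrees with the weak-field acceleration $\Lambda c^2x_i/3$ if $BM=-\Lambda c^2/3$. The identification depends on $M$ and is not itself a consequence of Newton's theorem.

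Let $\sigma^2$ and $R^2$ be the mass-weighted means of $|\dot x_i|^2$ and $|x_i|^2$. Then
\[
\frac12\frac{d^2R^2}{dt^2}=\sigma^2-\frac GM\sum_{i<j}\frac{m_im_j}{r_{ij}}+\frac{\Lambda c^2}{3}R^2 .
\]
If the positions and velocities are bounded and the time averages exist, it follows that
\begin{equation}\label{vir}
\langle\sigma^2\rangle=\frac GM\Big\langle\sum_{i<j}\frac{m_im_j}{r_{ij}}\Big\rangle-\frac{\Lambda c^2}{3}\langle R^2\rangle .
\end{equation}
This virial relation is known \cite{NSG,Ch}. What Theorem~\ref{T3} adds is that no other non-oscillating force is available, even if Newton's theorem is demanded of only one body.

The estimate $\Lambda_*=3\sigma^2/(2c^2R^2)$ of \cite{G19} attributes the whole velocity dispersion to the linear term. By Eq.~\eqref{vir}, however, a positive $\Lambda$ lowers the dispersion for given masses and separations, and the relative size of the correction is $\Lambda/(2\Lambda_*)$. For the 17 Hercules--Bootes groups in Table~1 of \cite{G19} the median is $\Lambda_*=3.23\times10^{-51}\,{\rm m}^{-2}$. With $\Lambda=1.1\times10^{-52}\,{\rm m}^{-2}$ the correction is about $2\%$. This is only an order of magnitude, since the tabulated dispersions and harmonic radii are not the averages in Eq.~\eqref{vir}. The sign does not depend on that approximation.

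\section{Conclusions}

We studied the converse of Newton's theorem with both the force and the shape unknown, for a single body and a finite range of distances. The results are the following:

(a) under any continuous central force other than a linear one, a uniform body acting as a point mass $m\ge M$ is a ball or a sphere;

(b) the family of all spheres used to derive Eq.~\eqref{law} can be replaced by one explicit body, but not by one spherically symmetric body;

(c) if any body acts as its own mass placed at a point, the force is given by Eq.~\eqref{law} or oscillates about it on the scale of the body;

(d) the departure of the smoothed rotation curve from that of Eq.~\eqref{law} is bounded, with a sharp constant, by the violation of Newton's theorem.

Thus the link between Newton's theorem and the cosmological term proposed in \cite{G19} holds under much weaker hypotheses. The further identification of that term with dark matter does not follow, since with $\Lambda>0$ it does not supply the missing attraction in bound groups.

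Our proofs concern forces which superpose linearly in flat three-dimensional space, so they do not cover non-linear theories such as MOND. We do not know whether the thickness $2a$ of the layer in Theorems~\ref{T1} and~\ref{T2} can be reduced.

\end{document}
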